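\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\hot}{\mathbin{\wh{\otimes}}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Art}{\mathsf{Art}}

\title{Quantization of singular symplectic varieties}
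\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify formal quantizations of complex algebraic varieties with
symplectic singularities. No grading is assumed, and the one
cohomological condition we impose holds for all affine and all
projective varieties. A quantization is determined by its period,
which is a formal arc in the quotient of a cohomology space by a
finite reflection group. As an application, the skein algebra of a
closed surface of genus at least $3$ is the only quantization of its
character variety, up to a change of the parameter, and it has no
further formal deformations.
\end{abstract}

\tableofcontents

\section*{Introduction}

The simplest singular symplectic variety is the nilpotent cone in
$\mathfrak{sl}_2$. To quantize it, one takes the $h$-adic enveloping
algebra and sets the Casimir element equal to a power series $c(h)$
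with $c(0)=0$. One can also quantize the resolution $T^*\mathbb{P}^1$
and take global sections. Quantizations of the resolution depend on a
series $\lambda(h)$ with $\lambda(0)=0$, and in a suitable
normalization $c=\lambda^2-h^2$. Thus $\lambda$ and $-\lambda$ give
the same algebra, while the algebra with $c=h$ is not obtained at
all, unless one allows $\lambda$ to contain $\sqrt h$. One would like
to know whether this is the general picture.

For smooth varieties, existence and classification of quantizations
are well understood. Fedosov's construction \cite{Fe} was carried
over to algebraic geometry by R. Bezrukavnikov and D. Kaledin
\cite{BK1}, who attach to a quantization a period in the second de
Rham cohomology. Singularities make a real difference: by an example
of O. Mathieu \cite{Mat}, a general Poisson algebra need not have a
quantization.

For symplectic singularities in the sense of A. Beauville, two parts
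of the picture are known. Y. Namikawa \cite{N1,N2} proved that
commutative Poisson deformations of an affine symplectic variety are
unobstructed, and described them in the conical case in terms of a
Weyl group. The same group appears for projective varieties in the
work of E. Markman \cite{Mar}. On the quantum side, I. Losev
\cite{Lo} classified the filtered quantizations of conical symplectic
singularities. His theorem needs a contracting $\C^*$-action, and it
applies only to the quantizations which respect this action. It
therefore leaves out character varieties, multiplicative quiver
varieties and projective symplectic varieties, as well as the algebra
with $c=h$ above.

\bigskip

In this paper we remove the grading both from the variety and from
the quantization, and we allow the variety to be projective.

\bigskip

The method is to treat $h$ as one more parameter in an Artin base, so
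that Poisson deformations and quantizations become points of a single
functor. Formal geometry gives a period map on this functor, for every
smooth symplectic variety or formal scheme. We apply it to the smooth
locus, and to the resolutions of formal neighborhoods of
singularities of codimension $2$. These periods together embed the
functor into a smooth formal scheme, and a dimension count identifies
the image.

Several ingredients are borrowed. The period is constructed as in
\cite{BK1}, with a more general base. The first-order analysis along
the strata of codimension $2$ follows \cite{N1}. The idea of combining
the parameters of Kleinian singularities with the period on the
smooth locus is taken from \cite{Lo}.

\section{Statements and definitions.}

\subsection{Notation.}
We work over $\C$ and put $\Lambda=\C[[h]]$. Let $\Art$ be the
category of local Artin $\Lambda$-algebras $R$ with residue field
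$\C$, and write $\m_R$ for the maximal ideal. The image of $h$ in $R$
is allowed to be zero; it is zero in the algebra $\C[\eps]$ of dual
numbers. The \emph{tangent space} of a functor on $\Art$ is its value
on $\C[\eps]$.

For an affine variety $V$ with a marked point $0$, we denote by $\wh V$
the functor of $R$-points of $V$ which reduce to $0$. It is
pro-represented by $\wh\cO_{V,0}[[h]]$. If $V$ is a vector space, then
$\wh V(R)=V\otimes\m_R$.

\subsection{Assumptions.}\label{ass}
A \emph{symplectic variety} is a normal variety $X$ of dimension $2n$
with a symplectic form $\omega$ on its smooth locus $X^\circ$, such
that $\omega$ extends to a regular form on a resolution of
singularities. The form makes $\cO_X$ a sheaf of Poisson algebras. We
use the following known facts.
\begin{enumerate}
\item The singularities of $X$ are rational and Gorenstein \cite{Be}.
\item The variety $X$ is a finite union of smooth symplectic strata
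\cite{Ka}. Let $\Sigma_1,\dots,\Sigma_m$ be the connected strata of
codimension $2$, let $\Sigma$ be their union, and put
$U=X^\circ\cup\Sigma$. Then $X\setminus U$ has codimension at least
$4$.
\item Near a point of $\Sigma$, the variety $X$ is analytically
isomorphic to $\C^{2n-2}\times\C^2/\Gamma$ for a finite subgroup
$\Gamma\subset SL_2(\C)$, see \cite{Ka} and \cite[\S1]{N1}. By the
equivariant Darboux Theorem, the isomorphism can be chosen to take
$\omega$ to the standard form.
\end{enumerate}
Repeatedly blowing up the singular locus gives the minimal resolution
$\pi:Y\to U$. It is a smooth symplectic variety. Let $q:Y\to X$ be
the resulting map. Since $X$ is Cohen--Macaulay with rational
singularities, (ii) gives
\begin{equation}\label{van}
q_*\cO_Y=\cO_X,\qquad R^1q_*\cO_Y=0,\qquad
H^i(Y,\cO_Y)=H^i(X,\cO_X)\ \text{ for } i\le2.
\end{equation}

\begin{defn}
The symplectic variety $X$ is \emph{admissible} if the map
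$H^i_{DR}(Y)\to H^i(Y,\cO_Y)$ is surjective for $i=1,2$.
\end{defn}

For smooth $X$ this is the condition of \cite{BK1}. By \eqref{van} it
holds when $X$ is affine. It also holds when $X$ is projective: extend
$Y$ to a resolution of $X$ and apply Hodge theory to this resolution.

Put $H=H^2_{DR}(Y)$, and let $H_F$ be the kernel of
$H\to H^2(Y,\cO_Y)$. For admissible $X$ we have
$H_F=\mathbb{H}^2(Y,\Omega_Y^{\ge1})$. For affine $X$ we have $H_F=H$.

\subsection{Definitions.}\label{defs}
For $x\in\Sigma$, the fiber $\pi^{-1}(x)$ is a configuration of
rational curves of type $A$, $D$ or $E$. The space
$\h_x=H^2(\pi^{-1}(x),\C)$ is the corresponding Cartan space, and we
denote its Weyl group by $W_x$. Choose a point $x_i$ in each
$\Sigma_i$. Monodromy along $\Sigma_i$ acts on $\h_{x_i}$ through a
group $\Delta_i$ of automorphisms of the Dynkin diagram. Let
$H_i\subset\h_{x_i}$ and $W_i\subset W_{x_i}$ be the fixed points of
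$\Delta_i$. Then $W_i$ acts on $H_i$ as a reflection group with no
non-zero invariant vectors.

Restriction to $\pi^{-1}(x_i)$ maps $H$ to $H_i$. An exceptional
divisor over $\Sigma_i$ restricts to the sum of the simple roots in
one $\Delta_i$-orbit. So restriction identifies the span of the
classes of these divisors with $H_i$. Let $H_0\subset H$ consist of
the classes which vanish on all the fibers of $\pi$. We obtain
\begin{equation}\label{dec}
H=H_0\oplus H_1\oplus\dots\oplus H_m .
\end{equation}
The sum $H_1\oplus\dots\oplus H_m$ is the kernel of restriction to
$X^\circ$, and it lies in $H_F$. In particular, $H_0$ embeds into
$H^2_{DR}(X^\circ)$. The \emph{Weyl group} of $X$ is
$W=W_1\times\dots\times W_m$. It acts on $H$ through \eqref{dec},
trivially on $H_0$, and it preserves $H_F$. Both $H/W$ and $H_F/W$ are
affine spaces.

\begin{defn}
A \emph{quantization} of $X$ is a sheaf $\A$ of flat, $h$-adically
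complete associative $\Lambda$-algebras with an isomorphism
$\A/h\A\cong\cO_X$ which takes $(ab-ba)/h$ to the Poisson bracket. The
set of isomorphism classes of quantizations is denoted by $Q(X)$.
\end{defn}

Over an Artin base one cannot divide by $h$, so the bracket has to be
kept as a part of the structure. The following notion is used in
\cite{BK2}, and is also known as a $BD_1$-algebra.

\begin{defn}
A \emph{quantized algebra} over $R\in\Art$ is an associative unital
$R$-algebra with an $R$-bilinear Lie bracket such that
$$
\{a,bc\}=\{a,b\}c+b\{a,c\},\qquad ab-ba=h\{a,b\}.
$$
A \emph{deformation} over $R$ of a Poisson algebra $\cO$, or of a
sheaf of Poisson algebras, is a flat quantized algebra $\A$ over $R$,
or a sheaf of such, with an isomorphism $\A/\m_R\A\cong\cO$ of Poisson
algebras.
\end{defn}

Isomorphisms of deformations are required to be the identity on
$\cO$. Isomorphism classes form a functor $\Def(\cO)$ on $\Art$, and
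we write $\Def_X=\Def(\cO_X)$. Its tangent space $T_X$ is the space of
first-order commutative Poisson deformations. By a deformation over a
complete local Noetherian $\Lambda$-algebra we mean a compatible
system of deformations over its Artin quotients. A deformation of $X$
over $\Lambda$ is the same as a quantization.

\subsection{Statements.}
In Section~\ref{fg} we define a period map $\per:\Def_Y\to\wh H$. By
\eqref{van}, direct image gives a map $q_*:\Def_Y\to\Def_X$. Our main
result is the following.

\begin{theorem}\label{main}
Let $X$ be an admissible symplectic variety. There is a unique
morphism of functors
$$
\Per:\Def_X\longrightarrow\wh{H/W}
$$
such that $\Per(q_*\D)$ is the image of $\per(\D)$ for every
deformation $\D$ of $Y$. This morphism is a closed embedding. For
every $W$-equivariant projection $H\to H_F$, the composition
$\Def_X\to\wh{H_F/W}$ is an isomorphism, and it gives a bijection
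$$
Q(X)\ \cong\ \{\gamma\in(H_F/W)(\C[[h]])\mid\gamma(0)=0\}.
$$
Every quantization of $X$ becomes the direct image of a deformation of
$Y$ after a base change to $\C[[h^{1/N}]]$, for some $N$.
\end{theorem}

In particular, all affine and all projective symplectic varieties can
be quantized.

In the affine case, the theorem also describes deformations of the
algebra obtained by inverting $h$. Let $K=\C((h))$. For a quantization
$\A$, put $\sA=H^0(X,\A)$ and $\sA_K=\sA[h^{-1}]$. We call a
$K$-multilinear Hochschild cochain on $\sA_K$ \emph{bounded} if its
product with some power of $h$ preserves $\sA$; this is the same as
being $h$-adically continuous. Hochschild cohomology, formal
deformations of $\sA_K$ and their equivalences will always be taken
with bounded cochains.

\begin{theorem}\label{hoch}
Let $\A$ be any quantization of an affine symplectic variety $X$. Then
$\dim_KHH^2(\sA_K)=\dim H$, and the deformations of $\sA_K$ are
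unobstructed. Every formal deformation of $\sA_K$ is induced from the
family obtained by varying the period of $\A$.
\end{theorem}

Finally, we work out one class of varieties with no contracting
action.

\begin{theorem}\label{char}
Let $X$ be the $SL_r(\C)$-character variety of a closed oriented
surface of genus $g$, with the Goldman form. Assume that $g,r\ge2$ and
$(g,r)\ne(2,2)$. Then any two quantizations of $X$ are related by a
unique substitution $h\mapsto hu(h)$ with $u\in1+h\C[[h]]$. For any
quantization, every formal deformation of $\sA_K$ is induced from the
family $h\mapsto h(1+v)$ over $K[[v]]$.
\end{theorem}

For $r=2$, one quantization is the $h$-adic Kauffman bracket skein
algebra \cite{BFK,CM}. In genus $1$ the skein algebra has a further
deformation, the spherical double affine Hecke algebra. A counterpart
in genus $2$ was found by S. Arthamonov and Sh. Shakirov
\cite{AS,CS}. Theorem~\ref{char} says that in the formal setting there
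is no such deformation in any higher genus.

The paper is organized as follows. Section~\ref{prel} collects general
facts on quantized algebras, and Section~\ref{fg} constructs periods
in the smooth case. Theorem~\ref{main} is proved in Section~\ref{per},
except for two statements about Kleinian singularities whose proofs
are left to Section~\ref{kl}. Theorems~\ref{hoch} and~\ref{char} are
deduced in Section~\ref{app}. Section~\ref{dis} compares the results
with earlier work.

\section{Preliminaries on quantized algebras.}\label{prel}

\subsection{Deformation functors.}
Let $R'\to R\leftarrow R''$ be maps in $\Art$, the first of them
surjective. Flat modules over $R'\times_RR''$ are equivalent to pairs
of flat modules over $R'$ and $R''$ identified over $R$. The same then
holds for deformations, with the product and the bracket defined
componentwise. So Schlessinger's theory \cite{Sch} applies to
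$\Def(\cO)$ exactly as it does to deformations of schemes. If the
tangent space is finite-dimensional, the functor has a hull. In this
case it is pro-representable if and only if \emph{automorphisms lift}:
for every deformation $\A$ over $R'$ and every surjection $R'\to R$,
each automorphism of $\A\otimes_{R'}R$ comes from an automorphism of
$\A$.

If automorphisms lift, isomorphisms over the Artin quotients of a
complete base can be chosen compatibly. Hence the pro-representing
algebra also classifies deformations over complete bases.

\begin{lemma}\label{sch}
Let $F=\Def(\cO)$.
\begin{enumerate}
\item If a morphism $F\to\wh V$ is injective on tangent spaces, then
it identifies $F$ with a closed formal subscheme of $\wh V$.
\item Assume that automorphisms lift, and that a deformation over
$\Lambda[[t_1,\dots,t_d]]$ induces a bijection on tangent spaces. Then
this deformation pro-represents $F$.
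\end{enumerate}
\end{lemma}

\begin{proof}
In (i), let $\Spf P\to F$ be a hull. This map is surjective. Its
composition with $F\to\wh V$ is injective on tangent spaces, hence a
closed embedding. So $\Spf P\to F$ is also injective. In (ii), we have
$F=\Spf P$, where $P$ is a quotient of a power series algebra in $d$
variables over $\Lambda$. The map $P\to\Lambda[[t_1,\dots,t_d]]$ is
surjective, and therefore an isomorphism.
\end{proof}

\subsection{Direct images and completions.}\label{ops}
Let $\A$ be a deformation of a sheaf $\cO$ over $R$, and let $f$ be a
continuous map with $R^1f_*\cO=0$. For a finite $R$-module $N$, the
sheaf $\A\otimes_RN$ is an iterated extension of copies of $\cO$. So
the functor $N\mapsto f_*(\A\otimes_RN)$ is exact. It follows that
$f_*\A$ is a deformation of $f_*\cO$, compatible with base change.

Now let $\A$ be a deformation of a Noetherian Poisson algebra $\cO$,
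and let $\mathcal{I}\subset\A$ be the preimage of an ideal of $\cO$.
The ring $\A$ is Noetherian. The ideal $\mathcal{I}$ is polycentral,
since $\m_R$ is central and $\A/\m_R\A$ is commutative. Hence it has
the Artin--Rees property \cite[\S4.2]{MR}, and $\mathcal{I}$-adic
completion is exact on finitely generated modules. Moreover
$\{\mathcal{I}^k,\A\}\subset\mathcal{I}^{k-1}$. Thus the completion of
$\A$ is a deformation of the completion of $\cO$. In the same way one
completes a deformation of a variety along a closed subset.

By flatness, any homomorphism between two deformations of $\cO$ which
induces the identity on $\cO$ is an isomorphism. We use this without
further mention.

\subsection{Inner derivations.}
A derivation of a quantized algebra will mean an $R$-linear derivation
of both the product and the bracket.

\begin{lemma}\label{inner}
Assume that every derivation of the Poisson algebra $\cO$ is
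Hamiltonian, and let $\A$ be a deformation of $\cO$. Then every
derivation of $\A$ has the form $\{a,-\}$, and every automorphism of
the deformation has the form $\exp\{a,-\}$ with $a\in\m_R\A$. In
particular, automorphisms lift.
\end{lemma}

\begin{proof}
A derivation with values in $\m_R^k\A$ induces a derivation
$\cO\to\cO\otimes\m_R^k/\m_R^{k+1}$. Subtracting $\{a,-\}$ for a
suitable $a\in\m_R^k\A$, we get a derivation with values in
$\m_R^{k+1}\A$. This process ends because $\m_R$ is nilpotent. For an
automorphism, apply it to the logarithm.
\end{proof}

The same proof works for algebras and derivations which are linear
over an auxiliary commutative $\C$-algebra.

\section{Periods via formal geometry.}\label{fg}

In this section $Z$ is either a smooth symplectic variety of dimension
$2n$, or the completion of one along a closed subset. In the second
case tensor products are completed and differential forms are
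continuous.

\subsection{The formal Weyl algebra.}
Let $D$ be the complete $\Lambda$-algebra generated by
$z_1,\dots,z_{2n}$ with relations $z_az_b-z_bz_a=h\,\Pi_{ab}$, where
$\Pi$ is the standard symplectic matrix. Put
$D_R=D\otimes_\Lambda R$. This is a quantized algebra. By
symmetrization we identify it with $R[[z]]$ as an $R$-module.

\begin{lemma}\label{darb}
Let $O$ be a commutative $\C$-algebra. Every complete $O$-linear
deformation over $R$ of the Poisson algebra $O[[z]]$, with
$\{z_a,z_b\}=\Pi_{ab}$, is isomorphic to $O\hot D_R$.
\end{lemma}

\begin{proof}
It suffices to lift the $z_a$ so that $\{z_a,z_b\}=\Pi_{ab}$ still
holds. Such lifts satisfy the relations of $D_R$, and the resulting
algebra map preserves the bracket by the Leibniz rule. By induction on
the length of $R$, we may assume that
$\{z_a,z_b\}=\Pi_{ab}+e_{ab}$ with $e_{ab}\in I\otimes O[[z]]$, where
$I\m_R=0$. The Jacobi identity says that the $e_{ab}$ are the
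coefficients of a closed $2$-form. Replacing $z_a$ by $z_a+f_a$ with
$f_a\in I\otimes O[[z]]$ changes this form by an arbitrary exact one.
The formal Poincar\'e Lemma completes the proof.
\end{proof}

Give the $z_a$ weight $1$ and the elements of $\m_R^k$ weight $2k$.
Let $D_R^{\ge k}$ be the resulting filtration. The bracket lowers
weight by at most $2$, so that $\mathfrak{u}=R+D_R^{\ge3}$ is a
pro-nilpotent Lie algebra. Put
$$
\wt G_R=Sp(2n)\ltimes\exp\mathfrak{u}.
$$
The Lie algebra of this group is a subalgebra of $D_R$, with
$\mathfrak{sp}(2n)$ embedded as quadratic polynomials. The group acts
on $D_R$, and $R\subset\wt G_R$ is a central subgroup which acts
trivially.

Every $O\otimes R$-linear automorphism of the quantized algebra
$O\hot D_R$ which preserves the ideal $(z,\m_R)$ lifts to
$\wt G_R(O)$, uniquely up to $O\otimes R$. Indeed, modulo $\m_R$ it is
a formal symplectomorphism fixing the origin, so it is the product of
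a linear map and the exponential of a Hamiltonian of order at least
$3$. What remains is covered by Lemma~\ref{inner}.

\subsection{Jets and the period.}
Let $\A$ be a deformation of $Z$ over $R$. For an affine open subset
$V\subset Z$, let $J\A(V)$ be the completion of $\cO(V)\otimes_\C\A(V)$
along the kernel of its natural map onto $\cO(V)$. By
Subsection~\ref{ops}, this is an $\cO(V)$-linear deformation of the
usual jet algebra $J\cO(V)$. The de Rham differential of the first
factor gives a flat connection $\nabla$ on $J\A$, which acts by
derivations.

Cover $Z$ by affine open subsets $V_i$ which carry symplectic frames.
By the formal Darboux Theorem and Lemma~\ref{darb}, there are
isomorphisms
$$
\phi_i:\cO(V_i)\hot D_R\longrightarrow J\A(V_i)
$$
which respect the maps onto $\cO(V_i)$. Lift $\phi_i^{-1}\phi_j$ to
$g_{ij}\in\wt G_R(\cO(V_i\cap V_j))$. By Lemma~\ref{inner} we can write
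$\phi_i^{-1}\nabla\phi_i=d+\{\theta_i,-\}$ with
$\theta_i\in\Omega^1(V_i)\hot D_R$. The three expressions
\begin{equation}\label{cocycle}
g_{ij}g_{jk}g_{ik}^{-1},\qquad
\theta_j-\operatorname{Ad}(g_{ij}^{-1})\theta_i-g_{ij}^{-1}dg_{ij},
\qquad d\theta_i+\tfrac12\{\theta_i,\theta_i\}
\end{equation}
act trivially on $D_R$. So they are forms of degrees $0$, $1$ and $2$
with coefficients in $R$. With the usual signs they make up a
\v{C}ech--de Rham $2$-cocycle, and other choices change it by a
coboundary. Its class in $H^2_{DR}(Z)\otimes R$ is the obstruction to
lifting the Harish-Chandra torsor of Darboux coordinates through the
central extension of Lie algebras $R\to D_R\to D_R/R$.

\begin{defn}
The \emph{period} $\per(\A)\in H^2_{DR}(Z)\otimes\m_R$ is the
component of this class in the second summand of $R=\C\oplus\m_R$.
\end{defn}

For $R=\Lambda$ this is the period of \cite{BK1}, without its constant
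term.

\subsection{Properties.}
A first-order Poisson deformation of $Z$ is given by symplectic forms
$\omega+\eps\eta_i$ on an open cover, glued by automorphisms
$1+\eps v_{ij}$. The forms $\eta_i$ and $\iota_{v_{ij}}\omega$ make up
a cocycle, and this identifies the tangent space $T_Z$ with
$\mathbb{H}^2(Z,\Omega^{\ge1})$.

\begin{prop}\label{smooth}\mbox{}
\begin{enumerate}
\item The period commutes with base change in $R$, with restriction to
open subsets, and with completion.
\item On tangent spaces, $\per$ is the natural map
$\mathbb{H}^2(Z,\Omega^{\ge1})\to H^2_{DR}(Z)$, up to a universal
sign.
\item Reversing the product of $\A$ and replacing $h$ by $-h$ does not
change the period. Multiplying the bracket by $t\in\C^*$ and replacing
$h$ by $h/t$ divides the period by $t$.
\item If $H^1_{DR}(Z)\to H^1(Z,\cO)$ is surjective, then $\per$ is a
closed embedding. If $Z$ is an admissible variety, then $\Def_Z$ is
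pro-represented by a power series algebra over $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
In (i), the data $\phi_i$, $g_{ij}$, $\theta_i$ can be pulled back. In
the first case of (iii), the opposite of $D_R$ is the Weyl algebra for
$-h$, with the same bracket, so the same data serve for both
deformations. In the second case, $D_R$ with the bracket $t\{-,-\}$
becomes the Weyl algebra for $h/t$ after rescaling the generators. The
map $a\mapsto a/t$ is a Lie algebra isomorphism from the old bracket
to the new one. It carries the old data to the new data, and divides
\eqref{cocycle} by $t$.

For (ii), take $R=\C[\eps]$. Choose local isomorphisms
$\psi_i:J\cO[\eps]\to J\A$ of Poisson deformations, and obtain the
$\phi_i$ by composing them with trivializations of $J\cO$. Write
$$
\psi_i^{-1}\psi_j=1+\eps\{f_{ij},-\},\qquad
\psi_i^{-1}\nabla\psi_i=\nabla+\eps\{e_i,-\}.
$$
The $\eps$-component of \eqref{cocycle} is then the total differential
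of the cochain $(f_{ij},e_i)$ in the \v{C}ech--de Rham complex of the
flat bundle $J\cO$.

Now work in the larger complex with coefficients in $J\Omega^\bullet$.
This is the \v{C}ech--de Rham complex of the formal neighborhood of
the diagonal in $Z\times Z$. Let $\xi$ be the cocycle
$(\iota_{v_{ij}}\omega,\eta_i)$, pulled back from the second factor.
The $\psi_i$ are given by primitives $\beta_i\in J\Omega^1$ of the
$\eta_i$ along the second factor. Subtracting the total differential
of $(\beta_i)$ from $\xi$ leaves, up to sign, the differential of
$(f_{ij},e_i)$ along the second factor. So $\xi$ is cohomologous, up
to sign, to the $\eps$-component of \eqref{cocycle}, pulled back from
the first factor. Restriction to the diagonal gives (ii).

The first claim of (iv) follows from (ii) and Lemma~\ref{sch}~(i). For
the second we use \cite[\S6.2]{BK1}: an admissible smooth symplectic
variety has a universal symplectic deformation \cite{KV} over
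$\C[[t_1,\dots,t_d]]$, where $d=\dim\mathbb{H}^2(Z,\Omega^{\ge1})$,
and this family admits a quantization. The quantization is a
deformation over $\Lambda[[t_1,\dots,t_d]]$ to which
Lemma~\ref{sch}~(ii) applies.
\end{proof}

From now on we normalize the sign of $\per$ so that the sign in (ii)
is $+1$.

\section{The period map of a singular variety.}\label{per}

Let $X$ be an admissible symplectic variety. For $x\in\Sigma$, let
$\Y_x$ be the completion of $Y$ along $\pi^{-1}(x)$. By the theorem on
formal functions,
$$
H^0(\Y_x,\cO)=\wh\cO_{X,x},\qquad H^1(\Y_x,\cO)=0,
$$
and $H^2_{DR}(\Y_x)=\h_x$ by \cite{Ha}. So we have a period map
$\Def_{\Y_x}\to\wh{\h_x}$, and global sections give a map
$\Def_{\Y_x}\to\Def(\wh\cO_{X,x})$. The next two statements are proved
in Section~\ref{kl}.

\begin{prop}\label{local}
There is a unique morphism
$$
p_x:\Def(\wh\cO_{X,x})\longrightarrow\wh{\h_x/W_x}
$$
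such that $p_x(H^0(\Y_x,\D))$ is the image of $\per(\D)$ for every
deformation $\D$ of $\Y_x$. For $\xi\in T_X$, the vectors
$p_x(\xi)\in T_0(\h_x/W_x)$ form a flat section of the local system of
these tangent spaces on $\Sigma$. If $p_x(\xi)=0$, then $\xi$ is
trivial over $\wh\cO_{X,x}$.
\end{prop}

\begin{lemma}\label{fold}
For $1\le i\le m$, the map $H_i/W_i\to\h_{x_i}/W_{x_i}$ is a closed
embedding. The space of $\Delta_i$-invariant vectors in
$T_0(\h_{x_i}/W_{x_i})$ has dimension $\dim H_i$.
\end{lemma}

Consider the affine space
$$
B=H^2_{DR}(X^\circ)\times\prod_{i=1}^m\h_{x_i}/W_{x_i}.
$$
By \eqref{dec} and Lemma~\ref{fold}, restriction to $X^\circ$ and to
the fibers $\pi^{-1}(x_i)$ gives a closed embedding
$H/W\hookrightarrow B$.

\begin{defn}
The \emph{period} of a deformation $\A$ of $X$ over $R$ is
$$
\Per(\A)=\bigl(\per(\A|_{X^\circ}),\,p_{x_1}(\wh\A_{x_1}),\dots,
p_{x_m}(\wh\A_{x_m})\bigr)\in\wh B(R),
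$$
where $\wh\A_x$ is the completion of $\A$ at $x$.
\end{defn}

We do not yet know that $\Per$ takes values in $H/W$. This will come
out of the dimension count. We begin with the tangent map.

\begin{lemma}\label{tang}
Let $T'\subset T_X$ be the common kernel of $p_{x_1},\dots,p_{x_m}$.
Then $\xi\mapsto\per(\xi|_{X^\circ})$ embeds $T'$ into the subspace
$H_0\cap H_F$ of $H^2_{DR}(X^\circ)$. Consequently $\Per$ is injective
on $T_X$, and $\dim T_X\le\dim H_F$.
\end{lemma}

\begin{proof}
Let $\xi\in T'$. Since the $\Sigma_i$ are connected,
Proposition~\ref{local} shows that $\xi$ is trivial over
$\wh\cO_{X,x}$ for every $x\in\Sigma$. So the section of the coherent
sheaf $\mathcal{E}xt^1(\Omega^1_U,\cO_U)$ defined by $\xi$ vanishes.
Therefore $\xi$ is trivial, as a deformation of schemes, on the
members $U_a$ of an affine cover of $U$. It follows that
$\xi|_{X^\circ}$ is represented by a cocycle
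$(\iota_{v_{ab}}\omega,\eta_a)$ for the cover by the sets
$U_a\cap X^\circ$.

The variety $U$ has quotient singularities. Hence a regular form on
the smooth part of an open subset of $U$ extends to the preimage of
this subset in $Y$, see \cite[\S1]{St}. So the cocycle extends to the
cover $\{\pi^{-1}(U_a)\}$, and it defines a class
$$
\wt\xi\in\mathbb{H}^2(Y,\Omega^{\ge1})=H_F .
$$
On $\pi^{-1}(U_a)$ this class is represented by the regular $2$-form
$\eta_a$, whose integral over any exceptional curve is zero. Thus
$\wt\xi\in H_0\cap H_F$. By Proposition~\ref{smooth}~(ii), its
restriction to $X^\circ$ is $\per(\xi|_{X^\circ})$.

Suppose that this period vanishes. Since $H_0$ embeds into
$H^2_{DR}(X^\circ)$, we get $\wt\xi=0$. Then $\xi|_{X^\circ}$ is a
trivial Poisson deformation. Let $j:X^\circ\to X$ be the embedding.
Since $\cO_X=j_*\cO_{X^\circ}$, every first-order deformation $\A$ of
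$X$ satisfies $\A=j_*j^*\A$. So $\xi=0$.

Finally, each $p_{x_i}$ maps $T_X$ into the $\Delta_i$-invariant
vectors, by Proposition~\ref{local}. By Lemma~\ref{fold},
$$
\dim T_X\le\dim(H_0\cap H_F)+\sum_{i=1}^m\dim H_i=\dim H_F .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\D$ be a deformation of $Y$. The deformations $q_*\D$ and $\D$
agree on $X^\circ$. For $x\in\Sigma$, the completion of $q_*\D$ at $x$
maps to the global sections of the completion of $\D$ on $\Y_x$. Both
are deformations of $\wh\cO_{X,x}$, so this map is an isomorphism. By
Proposition~\ref{smooth}~(i) and Proposition~\ref{local}, the point
$\Per(q_*\D)$ is the image of $\per(\D)$ under $H\to H/W\subset B$.

Put $d=\dim H_F$. By Proposition~\ref{smooth}~(iv), we have
$\Def_Y=\Spf P_Y$, where $P_Y\cong\Lambda[[t_1,\dots,t_d]]$, and this
is a closed formal subscheme of $\wh H$. By Lemma~\ref{tang} and
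Lemma~\ref{sch}~(i), we have $\Def_X=\Spf P_X$, a closed formal
subscheme of $\wh B$. Moreover, $P_X$ is a quotient of a power series
algebra in $d$ variables over $\Lambda$. The map $q_*$ gives a
homomorphism $P_X\to P_Y$. It is finite, because $H\to B$ is finite.
So its image has Krull dimension $d+1$. This is possible only if $P_X$
is itself a power series algebra in $d$ variables over $\Lambda$, and
$P_X\to P_Y$ is injective.

The ideal of $H/W$ in $B$ vanishes in $P_Y$, hence in $P_X$. Thus
$\Per$ is a closed embedding into $\wh{H/W}$. Injectivity of
$P_X\to P_Y$ also shows that $\Per$ is determined by its composition
with $q_*$. In particular it does not depend on the points $x_i$.

A $W$-equivariant projection $H\to H_F$ is the identity on
$H_1,\dots,H_m$ and projects $H_0$ onto $H_0\cap H_F$. By
Lemma~\ref{tang}, the composition $\Def_X\to\wh{H_F/W}$ is injective
on tangent spaces. Both sides are formally smooth of dimension $d$
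over $\Lambda$, so it is an isomorphism. Taking $\Lambda$-points gives
the description of $Q(X)$.

For the last claim, a quantization is a $\Lambda$-algebra map
$P_X\to\Lambda$. Choose a prime ideal $\mathfrak{p}\subset P_Y$ lying
over its kernel. The domain $P_Y/\mathfrak{p}$ is a finite extension
of $\Lambda$, so its normalization is $\C[[h^{1/N}]]$ for some $N$.
The map $P_Y\to\C[[h^{1/N}]]$ gives the required deformation of $Y$.
\end{proof}

\section{Kleinian singularities.}\label{kl}

\subsection{The graded family.}\label{graded}
Let $S=\C^2/\Gamma$ and $M=\C^{2n-2}\times S$. Let $\wt M$ be the
minimal resolution, let $\h=H^2(\wt M,\C)$, and let $W_\Gamma$ be the
Weyl group. Dilations act on $M$ and on $\wt M$, and $\omega$ has
weight $2$. We give weight $2$ also to $h$ and to linear functions on
$\h$. We need the following known facts; see \cite{Sl} for the
commutative part, and \cite[\S3]{BPW}, \cite[\S3]{Lo} for the
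quantization.
\begin{itemize}
\item[(a)] There is a $\C^*$-equivariant symplectic deformation of
$\wt M$ over $\h$, such that the symplectic form on the fiber over
$\lambda$ has class $\lambda$. It has a $\C^*$-equivariant quantization
$\D_{\rm gr}$ over $\h$.
\item[(b)] The group $W_\Gamma$ acts on the algebra of $\C^*$-finite
global sections of $\D_{\rm gr}$, compatibly with its action on $\h$.
The subalgebra of invariants $\sA_{\rm gr}$ is flat over
$\C[\h]^{W_\Gamma}[h]$. The spectrum of $\sA_{\rm gr}/h\sA_{\rm gr}$
is the product of $\C^{2n-2}$ with the semiuniversal deformation of
$S$, whose base is $\h/W_\Gamma$.
\end{itemize}

\subsection{The complete local ring.}
Write $S=\{f=0\}\subset\C^3$, and let $T^1_S$ be the quotient of the
ring of functions on $\C^3$ by $f$ and its partial derivatives. Let
$w=(w_1,\dots,w_{2n-2})$ be linear coordinates on the first factor of
$M$, and put $\wh\cO=\wh\cO_{M,0}$. First-order deformations of the
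ring $\wh\cO$ are given by equations $f+\eps g$, and they are
classified by the image of $g$ in $\C[[w]]\otimes T^1_S$.

\begin{lemma}\label{germ}
Forgetting the bracket identifies the tangent space of $\Def(\wh\cO)$
with the subspace $T^1_S\subset\C[[w]]\otimes T^1_S$. The completion of
$\sA_{\rm gr}$ gives an isomorphism
$\wh{\h/W_\Gamma}\cong\Def(\wh\cO)$.
\end{lemma}

\begin{proof}
The cover $\C^{2n}\to M$ is \'etale in codimension $1$. So derivations
and skew biderivations of the ring $\wh\cO$ lift to $\Gamma$-invariant
vector and bivector fields on the formal polydisc. By the Poincar\'e
Lemma and averaging over $\Gamma$, invariant closed $1$-forms and
$2$-forms have invariant primitives. The first of these facts shows
that all Poisson derivations of $\wh\cO$ are Hamiltonian, so that
automorphisms lift by Lemma~\ref{inner}. The second shows that a
first-order Poisson deformation is trivial as soon as it is trivial as
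a deformation of the ring.

The derivations $\partial/\partial w_a$ are Hamiltonian, so they lift
to every Poisson deformation. This means that $\partial g/\partial w_a$
vanishes in $\C[[w]]\otimes T^1_S$. Hence the tangent space embeds into
$T^1_S$. By (b), the composite map $T_0(\h/W_\Gamma)\to T^1_S$ is
bijective. This proves the first claim, and Lemma~\ref{sch}~(ii) gives
the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Using Subsection~\ref{ass}~(iii), identify $\wh\cO_{X,x}$ with
$\wh\cO$, and $\Y_x$ with the completion $\Y$ of $\wt M$ along the
fiber over $0$.

The period of $\D_{\rm gr}$ is an $\h$-valued power series in
$(\lambda,h)$. By $\C^*$-equivariance and
Proposition~\ref{smooth}~(iii), it satisfies
$\per(t\lambda,th)=t\per(\lambda,h)$. So it is linear. By (a) and
Proposition~\ref{smooth}~(ii), it equals $\lambda+h\rho$ for some
$\rho\in\h$. The map $\per:\Def_\Y\to\wh\h$ is injective by
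Proposition~\ref{smooth}~(iv), and we now see that it is an
isomorphism. Use the period $\mu=\lambda+h\rho$ as the coordinate on
$\Def_\Y$. By (b) and Lemma~\ref{germ}, the global sections map
$\Def_\Y\to\Def(\wh\cO)$ is the quotient by the action
$$
\mu\longmapsto\sigma(\mu-h\rho)+h\rho,\qquad\sigma\in W_\Gamma .
$$

We claim that $\rho=0$. Passing to the opposite algebra commutes with
taking global sections. By Proposition~\ref{smooth}~(iii), it acts on
$\Def_\Y$ by $(\mu,h)\mapsto(\mu,-h)$. So this involution preserves
the subring of invariants of the above action. Hence it normalizes the
action, and preserves its fixed locus $\{\mu=h\rho\}$. This forces
$\rho=0$.

Thus the inverse of the isomorphism of Lemma~\ref{germ} has the
property required of $p_x$. No other morphism has this property,
because the ring of invariants embeds into the ring of functions on
$\wh\h$. In particular, $p_x$ does not depend on the chart. Since
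$p_x$ is an isomorphism, $p_x(\xi)=0$ implies that $\xi$ is trivial
over $\wh\cO_{X,x}$.

It remains to check flatness. Fix one analytic chart around $x$, and
use its translates at the nearby points of $\Sigma$. Then
$\xi\in T_X$ gives a holomorphic function of $w$ with values in
$T^1_S$. By Lemma~\ref{germ} this function is constant, and its value
at a point $x'$ corresponds to $p_{x'}(\xi)$ under the fixed
isomorphism $T_0(\h/W_\Gamma)\cong T^1_S$.
\end{proof}

\subsection{Diagram automorphisms.}
Lemma~\ref{fold} is a standard fact on folding of root systems, compare
\cite{Sl}. We recall the argument.

\begin{proof}[Proof of Lemma~\ref{fold}]
We may assume that $\Delta_i$ is non-trivial. Choose a graded
$\Delta_i$-stable space of basic invariants of $W_{x_i}$, and split it
into the $\Delta_i$-fixed part and its canonical complement. The
invariants in the complement vanish on $H_i$, since their averages over
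$\Delta_i$ are zero. The degrees in the fixed part, and the type of
$W_i$, are as follows:
$$
\begin{array}{l|l|l}
\text{diagram} & \text{degrees} & W_i\\ \hline
A_{2l-1},\ A_{2l} & 2,4,\dots,2l & B_l\\
D_{l+1},\ |\Delta_i|=2 & 2,4,\dots,2l & B_l\\
D_4,\ |\Delta_i|\ge3 & 2,6 & G_2\\
E_6 & 2,6,8,12 & F_4
\end{array}
$$
In each case there are $\dim H_i$ of them, which gives the second
claim. The restrictions of the fixed invariants to $H_i$ are
$W_i$-invariant and have no common zero except $0$. The product of
their degrees is $|W_i|$. Therefore they generate $\C[H_i]^{W_i}$,
which is the first claim.
\end{proof}

\section{Applications.}\label{app}

\subsection{Inverting $h$.}
On an affine variety, quantizations of the structure sheaf are
equivalent to quantizations of the algebra of functions. One passes
between the two by global sections and by Ore localization, compare
\cite[\S1]{BK1}. The same is true for deformations over any complete
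base which is flat over $\Lambda$. Over such a base the bracket is
determined by the product, so a deformation is just a flat complete
algebra which is commutative modulo $h$ and induces the given Poisson
structure.

\begin{proof}[Proof of Theorem~\ref{hoch}]
Let $d=\dim H$. By Theorem~\ref{main}, we can write
$\Def_X=\Spf\Lambda[[t_1,\dots,t_d]]$ in such a way that $\A$
corresponds to $t=0$. The universal algebra is topologically free. So
it can be written as $\sA[[t]]$, with a product whose coefficients are
$\Lambda$-bilinear operations on $\sA$. Let $c_1,\dots,c_d$ be the
coefficients of $t_1,\dots,t_d$. They are Hochschild cocycles, and we
claim that their classes form a basis of $HH^2(\sA_K)$.

Let $c$ be a bounded $2$-cocycle. After multiplying it by a power of
$h$, we may assume that it maps $\sA\times\sA$ into $h\sA$. Then the
product $ab+\eps c(a,b)$ is commutative modulo $h$, and it defines a
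deformation of $X$ over $\Lambda[\eps]$. This deformation is isomorphic
to the one with $t_i=a_i\eps$, for some $a_i\in\Lambda$. Since
automorphisms lift, the isomorphism can be chosen to be the identity
modulo $\eps$. So $c$ is cohomologous to $\sum a_ic_i$.

Conversely, suppose that $\sum a_ic_i$ is the coboundary of a bounded
cochain. After multiplying by a power of $h$, we may assume that the
$a_i$ lie in $\Lambda$ and that the cochain preserves $\sA$. Then the
deformation with $t_i=a_i\eps$ is trivial, and all the $a_i$ vanish.

We have obtained a deformation of $\sA_K$ over $K[[t_1,\dots,t_d]]$
whose Kodaira--Spencer map to $HH^2(\sA_K)$ is bijective. Such a family
is a hull for the deformation functor of $\sA_K$. So the functor is
unobstructed, and every formal deformation is induced from this
family.
\end{proof}

\subsection{Character varieties.}

\begin{proof}[Proof of Theorem~\ref{char}]
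By \cite{BS}, the variety $X$ is an affine symplectic variety, and its
singular locus has codimension at least $4$ when $(g,r)\ne(2,2)$. So
$W$ is trivial and $H=H^2(X^\circ,\C)$. We claim that $H$ is
one-dimensional and spanned by $[\omega]$.

Removing a closed subset of codimension at least $2$ from a smooth
variety or stack does not change $H^2$. So we may replace $X^\circ$ by
the locus of irreducible representations. Choose a complex structure
on the surface. Then this locus is homeomorphic to the moduli space of
stable $SL_r$-Higgs bundles \cite{Si}. The latter contains the
cotangent bundle of the moduli space $N^s$ of stable $SL_r$-bundles,
and the complement has codimension at least $2$ by
\cite[Theorem II.6]{Fa}. The space $N^s$ has the same rational
cohomology as the stack of stable bundles. Its complement in the stack
of all $SL_r$-bundles has codimension at least $(r-1)(g-1)\ge2$, and
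the second Betti number of the whole stack is $1$ by \cite{AB}. Thus
$\dim H=1$.

On the locus $N^s$ of irreducible unitary representations, $\omega$
restricts to a non-zero multiple of a K\"ahler form. The variety $N^s$
contains complete curves, since its complement in the projective
moduli space of semistable bundles has codimension at least $2$. Hence
$[\omega]\ne0$.

Now let $\A$ be any quantization of $X$. The substitution
$h\mapsto h(1+v)$ gives a deformation over $\Lambda[[v]]$. Modulo $h$,
it is $X$ with the bracket multiplied by $1+v$. The period of this
first-order deformation on $X^\circ$ is $-[\omega]\ne0$, and
$\dim T_X=1$ by Theorem~\ref{main}. By Lemma~\ref{sch}~(ii), the family
is universal. Its $\Lambda$-points give the first claim of the
theorem, and Theorem~\ref{hoch} gives the second.
\end{proof}

\section{Discussion.}\label{dis}

\subsection{}
On the subcategory of $\Art$ where $h=0$, the functor $\Def_X$ is the
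functor of Poisson deformations. For affine $X$ its smoothness is
Namikawa's theorem \cite{N1}, and Lemma~\ref{tang} is essentially his
estimate of the tangent space. Smoothness of this functor alone does
not identify the quantizations in terms of periods. For that one needs
a period map defined for nilpotent $h$, on the smooth locus and on the
formal schemes $\Y_x$, and this is what Section~\ref{fg} provides. Note
that $X^\circ$ itself is usually not admissible. We use its period only
as an invariant, and never classify its quantizations.

\subsection{}
If $X$ is conical, then $\C^*$ acts on $Q(X)$. The fixed points are the
homogeneous arcs, that is, the images in $H/W$ of the lines
$h\mapsto h\lambda$. They are indexed by the points of $H/W$, in
agreement with Losev's classification of filtered quantizations
\cite{Lo}. A homogeneous arc always lifts to $H$, which explains why
roots of $h$ do not occur in the graded theory. We have used that
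theory only for Kleinian singularities, in Subsection~\ref{graded}.

\subsection{}
When $H^1(X,\cO_X)=H^2(X,\cO_X)=0$, the set $\Def_X(R)=\wh{H/W}(R)$
does not depend on the element $h\in R$. Taking $R=\C[[t]]$, first with
$h=0$ and then with $h=t$, we get a canonical bijection between formal
Poisson deformations of $X$ and its quantizations. This is an analog
of Kontsevich's classification \cite{Ko} for symplectic singularities.
In contrast to the smooth affine case, the Poisson deformations must
be allowed to change the underlying variety.

\subsection{}
For $(g,r)=(2,2)$ the character variety has a stratum of codimension
$2$, and Theorem~\ref{main} gives an additional parameter. This agrees
with the existence of the algebra of \cite{AS}, although we have not
checked that this algebra is the universal family. We also stress that
Theorem~\ref{char} is about deformations which are $h$-adically
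continuous. It covers flat families which are regular at the classical
value of the quantum parameter. It says nothing about deformations
which exist only at isolated values of that parameter.

\subsection{}
For projective $X$, we have shown that the image of $\Per$ in
$\wh{H/W}$ is smooth and have found its dimension, but we have not
found its equations. By the proof of Theorem~\ref{main}, it is the
image of the period domain of the smooth variety $Y$. So the remaining
question is one about smooth varieties.

\end{document}
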